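# A short proof of the classification of isoparametric submanifolds in products of two space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Yang classified the isoparametric submanifolds of a product of two simply connected space forms, apart from hypersurfaces in $\mathbb S^n\times\mathbb S^m$ and $\mathbb H^n\times\mathbb H^m$. We give a short proof of their theorem, valid for arbitrary curvatures of the factors. We restrict distance functions to the factors and compare their complex focal distances. No reduction to hypersurfaces is needed.

## 1. Introduction

Let $\mathbb Q^n_c$ be the simply connected space form of dimension $n$ and curvature $c$. As usual, $n\ge2$ if $c\neq0$.

Following Heintze, Liu and Olmos [HLO], an immersed submanifold $L$ is *isoparametric* if:

- its normal bundle $\nu L$ is flat;
- $\exp(\nu_pL)$ is totally geodesic near $p$, for each $p\in L$;
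- locally, the nearby parallel submanifolds have constant mean curvature in the radial direction.

Completeness is not assumed. Points and open sets count as isoparametric. We call $L$ an *open part* of $L'$ if its immersion factors through a local diffeomorphism $L\to L'$. For injectively immersed $L$, this says that $L$ is an open subset of $L'$.

For $c<0$, a *flat horospherical hypersurface* [dLP2] of $\mathbb Q^n_c\times\mathbb R^l$ is a set
$$\{(x,y):\langle y,e\rangle=\alpha\,\beta(x)+\text{const}\},$$
where $e$ is a unit vector, $\alpha\ne0$, and $\beta$ is the signed distance from a horosphere.

**Theorem.** *Let $L$ be a connected isoparametric submanifold of codimension $r$ in $\mathbb Q^n_{c_1}\times\mathbb Q^m_{c_2}$, where $c_1\ne0$. If $c_1c_2>0$, assume $r\geq2$. Then $L$ is an open part of $L_1\times L_2$, where either*

*(i) $L_1\subset\mathbb Q^n_{c_1}$ and $L_2\subset\mathbb Q^m_{c_2}$ are isoparametric; or*

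*(ii) $c_1<0=c_2$ and, for some orthogonal decomposition $\mathbb R^m=\mathbb R\times\mathbb R^{m-1}$, the factor $L_1\subset\mathbb Q^n_{c_1}\times\mathbb R$ is a flat horospherical hypersurface and $L_2\subset\mathbb R^{m-1}$ is isoparametric.*

### Previous results

For $c_1=\pm1$ and $c_2\in\{0,\pm1\}$, this is the main theorem of Chen, Liu and Yang [CLY, Theorem 1.1]. They state (ii) with $L_1\subset\mathbb H^n\times\mathbb R^{m_1}$. We obtain $m_1=1$, with $L_2$ a point when $m=1$. To our knowledge, theirs is the only previous proof in arbitrary codimension.

For hypersurfaces, products of two surfaces were treated in [Ur, SS, GMY1, GMY2], and products with a Euclidean factor in [dLP1, TXY]. The current version of de Lima and Pipoli's paper [dLP2] classifies the hypersurfaces for all $c_1c_2\le0$. Li, Tan and Yao [LTY] classified the hypersurfaces of $\mathbb H^n\times\mathbb H^m$, a case the Theorem excludes.

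### What is new

The contribution is the proof, which replaces the four main parts of [CLY] as follows.

1. Diagonal normal spaces are excluded in [CLY, §5] by a reduction to codimension two and a chain of Gauss, Ricci and Codazzi computations. Here they are excluded because a cotangent has the wrong period (Section 3).
2. The reduction to hypersurfaces [CLY, §6], which uses curvature normals and Terng's splitting theorem, is not needed.
3. The case-by-case proof that the angle is constant [CLY, §7] is replaced by one ring homomorphism, which works in every codimension (Section 4, Step 1).
4. The matrix Riccati system, its inversion, and the algebraic independence lemma [CLY, §8] are replaced by a one-line Bochner identity (Section 4, Step 2). The hypersurface proof in [dLP2] also uses that system and such a lemma.

Several ideas come from earlier work. Lemma 2 condenses [CLY, §3]. The Jacobi determinant is the common tool of [SS, GMY2, dLP1, dLP2, CLY]. Reading the angle from its exponents, with Cartan's formula for the degenerate case, is done in [CLY]. Complex focal distances go back to Koike [Ko], and complex poles or zeros are used in [CLY, dLP2, LTY]. Section 3 is a local, complex version of the principle that Riemannian submersions preserve focal distances (see [HLO]).

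Apart from textbook facts, we use only the local description of isoparametric submanifolds in §2.1.

## 2. Preliminaries

Write $M=M_1\times M_2=\mathbb Q^n_{c_1}\times\mathbb Q^m_{c_2}$, and write $X=X_1+X_2$ for the components of a tangent vector. The totally geodesic submanifolds $M_1\times\{y\}$ and $\{x\}\times M_2$ are the *$M_1$-slices* and *$M_2$-slices*. A subspace of a tangent space of a product *splits* if it contains the components of each of its vectors. Otherwise it is *tilted*. Being tilted is an open condition.

### 2.1. Local structure

Let $\sigma$ be any Riemannian submersion, and let $H$ be the trace of the second fundamental form of its fibres. For a function $\varphi$ on the base,
$$\Delta(\varphi\circ\sigma)=(\Delta\varphi)\circ\sigma-\langle H,\nabla(\varphi\circ\sigma)\rangle. \tag{1}$$

The following holds in every ambient manifold [HLO, Propositions 2.2 and 2.3, Theorem 2.4].

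**Local structure.** *Each point of an isoparametric submanifold $L$ has a neighbourhood $V\subset L$ that is a fibre of a Riemannian submersion $\sigma:U\cong V\times\Sigma\to\Sigma$, with $U$ open in the ambient manifold. The horizontal distribution is integrable, with totally geodesic leaves. The field $H$ is the horizontal lift of a vector field $\bar H$ on $\Sigma$.*

We take $V$ and $\Sigma$ connected, and shrink them when convenient. The horizontal leaves are called *sections*, and $\sigma$ maps them isometrically onto $\Sigma$. Since they are totally geodesic, every horizontal space $W$ satisfies $R(W,W)W\subset W$.

A function on $U$ is *basic* if it is constant on the fibres. By (1), the Laplacian of a basic function is basic.

### 2.2. Split normal spaces

**Lemma 1.** *Let $L$ be a connected isoparametric submanifold of a product $N_1\times N_2$ of real analytic Riemannian manifolds. Suppose that $\nu_pL$ splits for all $p$ in some nonempty open subset of $L$. Then $L$ is an open part of $L_1\times L_2$, where each $L_i\subset N_i$ is connected, analytic and isoparametric.*

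*Proof.* First, $L$ is analytic. Near any point, $\Sigma$ has coordinates $\varphi_1,\dots,\varphi_r$ solving the elliptic equation $\Delta\varphi=\bar H\varphi$. This is the standard local existence theorem that also gives harmonic coordinates [BJS, Part II, §5.4]. By (1), the functions $\varphi_j\circ\sigma$ are harmonic, hence analytic, and $L$ is locally a regular level set of them.

Splitting is an analytic condition, so all normal and tangent spaces of $L$ split. The maps $X\mapsto X_i$ are then continuous families of projections of $TL$, and so have constant rank. By the rank theorem, a small open subset of $L$ projects onto analytic submanifolds $V_i\subset N_i$ with $\dim V_1+\dim V_2=\dim L$. It is therefore open in $V_1\times V_2$. Thus $L$ is covered by open sets that are products $V_1\times V_2$.

The normal connection and normal exponential map of a product are computed factorwise. Hence $V_1$ has flat normal bundle and totally geodesic sections. For a parallel normal field $\zeta$ of $V_1$, the parallel submanifold $(V_1\times V_2)_{(\zeta,0)}=(V_1)_\zeta\times V_2$ has the same radial mean curvature as $(V_1)_\zeta$. So $V_1$ is isoparametric, and likewise $V_2$.

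Glue the local factors $V_i$ by identifying points at which they have the same germ. The resulting immersed manifold $L_i$ is Hausdorff, by the identity theorem. It is connected and second countable, being a continuous open image of $L$. The natural map $L\to L_1\times L_2$ is the required local diffeomorphism. ∎

### 2.3. Tilted normal spaces

For a subspace $W\subset T_pM$, define a symmetric operator $Q$ on $W$ by
$$\langle Q\xi,\eta\rangle=\langle\xi_1,\eta_1\rangle.$$
Its eigenvalues lie in $[0,1]$. Eigenvectors for $1$ and $0$ are tangent to $M_1$ and $M_2$, respectively. So if $W$ is tilted, $Q$ has an eigenvalue in $(0,1)$.

**Lemma 2.** *Suppose that $R(W,W)W\subset W$, and let $\xi$ be a unit eigenvector of $Q$ with eigenvalue in $(0,1)$.*

*(a) If $c_1c_2\le0$, then $\eta_1=0$ for all $\eta\in W\cap\xi^\perp$, and all planes in $W$ have curvature $0$.*

*(b) If $c_1c_2>0$ and $\dim W\ge2$, then $Q=\lambda I$ with $\lambda=c_2/(c_1+c_2)\in(0,1)$, and all planes in $W$ have curvature $\lambda c_1$.*

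*Proof.* Every $\eta\in W\cap\xi^\perp$ is orthogonal to both $\xi_1$ and $\xi_2$. Hence
$$R(\xi,\eta)\eta=c_1|\eta_1|^2\xi_1+c_2|\eta_2|^2\xi_2 .$$
This vector lies in $W$ and is orthogonal to $W\cap\xi^\perp$, so it is a multiple of $\xi$. Since $\xi_1,\xi_2\neq0$,
$$c_1|\eta_1|^2=c_2|\eta_2|^2 .$$

In case (a), this gives $\eta_1=0$ and $c_2\eta_2=0$. So $W$ projects onto a line in each non-flat factor, and its planes have curvature $0$.

In case (b), it gives $Q=\lambda I$ on the $Q$-invariant subspace $W\cap\xi^\perp$. Repeating the argument with a unit vector of this subspace in place of $\xi$ gives $Q\xi=\lambda\xi$. Every plane in $W$ then has curvature $c_1\lambda^2+c_2(1-\lambda)^2=\lambda c_1$. ∎

### 2.4. Focal functions

For $k\in\mathbb R$, put $C_k(t)=\cos(\sqrt k\,t)$ and $S_k(t)=\sin(\sqrt k\,t)/\sqrt k$, with $S_0(t)=t$. These are entire functions of $t$.

Let $|\nabla f|=1$ on an open subset of a symmetric space. The gradient lines of $f$ are the geodesics $\gamma_q(t)=\exp_q(t\nabla f)$. At $q$, choose an orthonormal eigenbasis of $R(\cdot,\nabla f)\nabla f$, with eigenvalues $k_j$, and let $(f_{jl})$ be the Hessian of $f$ in this basis. For small $t$,
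$$\Delta f(\gamma_q(t))=\frac{D_q'(t)}{D_q(t)},\qquad D_q(t)=\det\big(C_{k_j}(t)\,\delta_{jl}+S_{k_j}(t)\,f_{jl}\big). \tag{2}$$
Indeed, the differential of the gradient flow sends $X$ to the Jacobi field with initial data $(X,\nabla_X\nabla f)$. So $D_q$ is the Jacobian of the flow, and (2) is Liouville's formula.

At a point of a hypersurface of $\mathbb Q^n_c$ with unit normal $\nu$, let $\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of $A=\nabla\nu$. Define the *focal function*
$$F(t)=\prod_{j=1}^{n-1}\big(C_c(t)+\kappa_jS_c(t)\big).$$
Its zero set $Z(F)\subset\mathbb C$ is the set of poles of $F'/F$. When the ambient space in (2) is $\mathbb Q^n_c$, the function $D_q$ is the focal function at $q$ of the level set of $f$.

**Lemma 3.** *(a) If $c\ne0$, then $F$ is a linear combination of the functions $e^{j\sqrt{-c}\,t}$ with $j\in\mathbb Z$, and $F'/F$ has period $\pi/\sqrt c$.*

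*(b) If $c>0$, then $Z(F)$ is real and infinite. If $c=0$, it is real and finite. If $c<0$, it is empty or contains a non-real number.*

*(c) Suppose that $c\neq0$ and that $Z(F)=\emptyset$ at every point of the hypersurface. Then $c<0$, the hypersurface is locally a horosphere, and $F(t)=e^{\pm(n-1)\sqrt{-c}\,t}$. In particular, $F$ is not constant.*

*Proof.* If $c\ne0$, each factor of $F$ is a combination of $e^{\pm\sqrt{-c}\,t}$ and changes sign under $t\mapsto t+\pi/\sqrt c$. This gives (a). It also gives (b) for $c<0$, where this translation is imaginary. For $c>0$, each factor is a nonzero multiple of $\sin(\sqrt c\,t+\theta)$ with $\theta$ real. For $c=0$, it is $1+\kappa_jt$. This proves (b).

In (c), we have $c<0$ by (b). A combination of $e^{\pm\sqrt{-c}\,t}$ has a complex zero unless one coefficient vanishes. Hence every $\kappa_j$ equals $\pm\sqrt{-c}$.

That only one sign occurs is a case of Cartan's formula [Ca], which we prove directly. Since $A^2=-cI$, the operator $\nabla_XA$ anticommutes with $A$. So $\langle(\nabla_XA)Y,Y'\rangle=0$ when $Y,Y'$ lie in the same eigenspace. This tensor is totally symmetric by the Codazzi equation, and there are at most two eigenspaces, so $\nabla A=0$. A plane spanned by eigenvectors for opposite eigenvalues would therefore have intrinsic curvature $0$, whereas the Gauss equation gives $2c$. Thus $A=\pm\sqrt{-c}\,I$, which characterizes horospheres. ∎

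### 2.5. Set-up for the proof

If no normal space of $L$ is tilted, Lemma 1 gives (i). Assume from now on that $\nu_pL$ is tilted. Choose $\sigma:U\to\Sigma$ around $p$ as in §2.1, with $U$ so small that all horizontal spaces are tilted.

We show that this is impossible if $c_1c_2>0$, and that it leads to (ii) if $c_1c_2\le0$.

## 3. The case $c_1c_2>0$

Here $r\geq2$. By Lemma 2(b), $\Sigma$ has constant curvature $\lambda c_1$, and $|\xi_1|^2=\lambda|\xi|^2$ for every horizontal vector $\xi$.

Let $\tau$ be the restriction of $\sigma$ to the $M_1$-slice through $p$. For a function $\varphi$ on $\Sigma$, the gradient of $\varphi\circ\tau$ is the first component of the horizontal lift of $\nabla\varphi$. Its squared length is therefore $\lambda|\nabla\varphi|^2$. This says that $\tau$ is a Riemannian submersion from an open subset of $\mathbb Q^n_{c_1}$ to
$$\Sigma'=(\Sigma,\lambda^{-1}g_\Sigma),$$
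which has constant curvature $\lambda^2c_1$.

Let $\bar\gamma$ be a unit speed geodesic of $\Sigma'$ starting at $\tau(p)$, and let $\gamma$ be its $\tau$-horizontal lift starting at $p$. For small $s>0$, put
$$f_s=\operatorname{dist}_{\Sigma'}(\bar\gamma(-s),\cdot\,)\circ\tau .$$
Near $p$, this function has unit gradient and $\gamma$ is one of its gradient lines. Put $\omega=\sqrt{c_1}$, which is real or imaginary. Formula (1) for $\tau$ gives, for $t$ near $0$,
$$\Delta f_s(\gamma(t))=(r-1)\lambda\omega\cot\big(\lambda\omega(t+s)\big)-\langle H_\tau,\gamma'(t)\rangle .$$

By (2) and Lemma 3(a), the left side extends to a meromorphic function of $t$ with period $\pi/\omega$. The last term does not depend on $s$. Since $r\geq2$, it follows that
$$g(t)=\cot\big(\lambda\omega(t+s)\big)-\cot\big(\lambda\omega(t+s')\big)$$
has period $\pi/\omega$ for all small $s,s'>0$.

Take $s'\ne s$ close to $s$. Then $g$ has a pole at $-s$. It has no pole at $-s+\pi/\omega$, because there the two arguments are $\lambda\pi$ and a number close to $\lambda\pi$, and $0<\lambda<1$. This is a contradiction.

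## 4. The case $c_1c_2\le0$

By Lemma 2(a), $\Sigma$ is flat, so we may take it to be a ball in $\mathbb R^r$. For a unit vector $v\in\mathbb R^r$, put
$$f=\langle\sigma,v\rangle,\qquad \xi=\nabla f,\qquad a_i=|\xi_i|.$$
The unit field $\xi$ is the horizontal lift of $v$. It is parallel along the sections, so each $a_i$ is constant on every section. Where $a_i(q)>0$, let $F^i_q$ be the focal function at $q$ of the level set of $f$ inside the $M_i$-slice through $q$, with unit normal $\xi_i/a_i$.

The function $\Delta f$ is basic, and $\sigma(\gamma_q(t))=\sigma(q)+tv$. Since $D_q(0)=1$, formula (2) shows that the entire function $D_q$ depends only on $\sigma(q)$.

### Step 1. The function $a_1$ is constant

An exponential polynomial has a unique expression as a finite sum $\sum_{\mu\in\mathbb C}P_\mu(t)e^{\mu t}$ with polynomials $P_\mu$. Define
$$\rho\Big(\sum_\mu P_\mu(t)e^{\mu t}\Big)=\sum_\mu P_\mu(0)\,e^{\hat\mu t},\qquad 
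\hat\mu=\begin{cases}\operatorname{Re}\mu&\text{if }c_1<0,\\ \sqrt{-1}\,\operatorname{Im}\mu&\text{if }c_1>0.\end{cases}$$
Since $\mu\mapsto\hat\mu$ is additive, $\rho$ is a homomorphism of $\mathbb C$-algebras. It fixes $C_k$ and $S_k$ if $kc_1>0$. It sends them to $1$ and $0$, respectively, if $kc_1\le0$.

Suppose $a_1(q)>0$, and let $E\subset T_qM$ be the space of vectors tangent to $M_1$ and orthogonal to $\xi_1$. This is the tangent space of the level set that defines $F^1_q$, and that level set has $A=a_1^{-1}\operatorname{Hess}f|_E$. The operator $R(\cdot,\xi)\xi$ equals $c_1a_1^2$ on $E$, and its other eigenvalues lie in $\{0,c_2a_2^2\}$.

Apply $\rho$ to each entry of the matrix in (2). The rows belonging to $E$ are unchanged, and the other rows become rows of the identity matrix. Therefore
$$\rho(D_q)(t)=F^1_q\big(a_1(q)\,t\big). \tag{3}$$
The left side depends only on $\sigma(q)$.

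Suppose that the open set $O=\{d(a_1^2)\ne0\}$ is nonempty. On it $a_1>0$, since zeros of $a_1^2$ are minima. Let $q\in O$. As $a_1$ is constant on sections, it takes a whole interval of values on the intersection of $O$ with the fibre through $q$. By (3) and Lemma 3(a), every exponent $\mu$ occurring in $\rho(D_q)$ lies in $a\sqrt{-c_1}\,\mathbb Z$ for every $a$ in this interval. This forces $\mu=0$. Hence $F_q^1\equiv1$ for all $q\in O$, contradicting Lemma 3(c).

So $a_1$ is constant on $U$.

### Step 2. Comparison of the two factors

Identify each horizontal space with $\mathbb R^r$ by $d\sigma$. Step 1 says that $\langle Qv,v\rangle$ is constant on $U$ for every unit vector $v$. Thus $Q$ is a constant matrix.

From now on, let $v$ be a unit eigenvector of $Q$ with eigenvalue in $(0,1)$. Then $a_1$ and $a_2$ are positive constants, and
$$d\sigma(\xi_1)=Qv=a_1^2v,\qquad d\sigma(\xi_2)=v-Qv=a_2^2v. \tag{4}$$

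Let $\nabla_i$ and $\Delta_i$ be the gradient and Laplacian of the $M_i$-slices. On these slices $f/a_i$ has unit gradient. By (2) and (3), $\Delta_1f(q)=a_1(F^1_q)'(0)=\rho(D_q)'(0)$. So $\Delta_1f$ is basic, and hence so is $\Delta_2f=\Delta f-\Delta_1f$. Write $\Delta_if=u_i\circ\sigma$.

By (4), the gradient line of $f/a_i$ from $q$ in the $M_i$-slice projects to $s\mapsto\sigma(q)+a_isv$. Applying (2) in the slice gives, for small $t$,
$$u_i\big(\sigma(q)+tv\big)=a_i\,\frac{(F^i_q)'}{F^i_q}\Big(\frac t{a_i}\Big). \tag{5}$$

Let $B$ be the mixed block of the Hessian of $f$. On a product, $\Delta_2$ commutes with $\nabla_1$. Since $|\nabla_1f|$ is constant,
$$0=\tfrac12\Delta_2|\nabla_1f|^2=|B|^2+\langle\nabla_1f,\nabla_1\Delta_2f\rangle .$$
The same holds with the indices exchanged. By (4), these two identities read
$$a_1^2\,(\partial_vu_2)\circ\sigma=-|B|^2=a_2^2\,(\partial_vu_1)\circ\sigma. \tag{6}$$

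Thus $a_2^2u_1-a_1^2u_2$ is constant along the line $\sigma(q)+tv$. The two meromorphic functions on the right of (5) therefore have the same poles:
$$a_1Z(F^1_q)=a_2Z(F^2_q)\qquad\text{for all }q\in U.$$

Now apply Lemma 3(b). If one curvature were positive, this common set would be real and infinite. That is impossible for the other factor, whose curvature is nonpositive. Hence $c_1<0=c_2$. The common set is real because $c_2=0$, and it is then empty because $c_1<0$.

### Step 3. Identification of $L$

The polynomial $F^2_q=\prod_j(1+\kappa_jt)$ has no zeros, so all its $\kappa_j$ vanish. As $|\nabla_2f|$ is constant, the Hessian of $f$ vanishes on every $M_2$-slice. In particular $u_2=0$, and (6) gives $B=0$. Hence $\xi_2$ is parallel, that is, $\xi_2=a_2e$ for a fixed unit vector $e\in\mathbb R^m$. Near $p$ we can therefore write
$$f(x,y)=a_1\beta(x)+a_2\langle y,e\rangle+\text{const},\qquad|\nabla\beta|=1.$$
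By Lemma 3(c), the level sets of $\beta$ are pieces of horospheres. So we may take $\beta$ to be the signed distance from a horosphere, an analytic function on all of $M_1$.

The vector $\xi$ is tangent to $M_1\times\mathbb Re$. By Lemma 2(a), a horizontal vector $\eta\perp\xi$ has $\eta_1=0$, and so lies in $e^\perp\subset\mathbb R^m$. Thus near $p$ the normal spaces of $L$ split with respect to the decomposition
$$M=(M_1\times\mathbb Re)\times e^\perp ,$$
with part $\mathbb R\xi$ in the first factor.

By Lemma 1, all of $L$ is an open part of $L_1\times L_2$, where $L_2\subset e^\perp$ is isoparametric and $L_1$ is a connected analytic hypersurface of $M_1\times\mathbb Re$. Since $f$ is constant on $L$ near $p$, the analytic function $a_1\beta(x)+a_2\langle y,e\rangle$ is constant on an open subset of $L_1$, hence on all of $L_1$. So $L_1$ is an open part of a flat horospherical hypersurface, and we may replace it by that hypersurface. This is (ii), and the Theorem is proved. ∎
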